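\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\dee{\mathrm{d}}
\newcommand\interior{\operatorname{int}}
\newcommand\supp{\operatorname{supp}}
\newcommand\flags{\operatorname{Flags}}
\newcommand\vol{\operatorname{Vol}}
\newcommand\volhil{\operatorname{Vol}^{\mathrm{Hil}}}
\newcommand\dhil{d_{\mathrm{Hil}}}
\newcommand\dotprod[2]{\langle #1, #2 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title[A monotonicity formula in Funk and Hilbert geometry]
{A monotonicity formula for the volume of balls\\ in Funk and Hilbert geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove a reverse Bishop--Gromov inequality for the Funk geometry of an arbitrary convex body $K\subset\R^n$. If $-K\subset aK$, then the Holmes--Thompson volume of the ball of radius $R$ about the origin, divided by $(R+\log(1+a))^n$, is non-decreasing in $R$. The constant is optimal both for centrally-symmetric bodies and for bodies with centroid at the origin. As a consequence, the reverse Bishop--Gromov conjecture of Faifman, Vernicos, and Walsh holds up to an error that is exponentially small in the inner radius, and up to a factor $(3/4)^n$ at all radii.

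The proof constructs a substitute for the radial vector field of a Cartan--Hadamard manifold. The same field gives every Hilbert geometry a monotonicity formula, and a Hardy inequality with the Euclidean constant.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the rate at which metric balls grow in the Funk geometry of a convex body $K\subset\R^n$. We always assume that the origin is an interior point of $K$. The forward ball of radius $R$ about the origin is $B_K(R)=(1-e^{-R})K$, and we write
\begin{equation*}
V_K(R):=\vol_K\big(B_K(R)\big)
\end{equation*}
for its Holmes--Thompson volume.

This function links two classical invariants. For small $R$, the ratio $\omega_nV_K(R)/R^n$ is close to the Mahler volume $|K||K^\circ|$, where $\omega_n$ is the volume of the Euclidean unit ball. Faifman, Vernicos, and Walsh~\cite{fvw} showed that, for a polytope, the same ratio tends to $|\flags(K)|/(n!)^2$ as $R$ tends to infinity. They also found that, for every Hanner polytope $H$ of dimension $n$,
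\begin{equation}
\label{eqn:hanner}
V_H(R)=\frac{2^n}{n!\,\omega_n}\big(\log(2e^R-1)\big)^n,
\end{equation}
and they proposed that no symmetric body has slower growth between any two radii.

\begin{conjecture}[{\cite[Conjecture 10.2]{fvw}}]
\label{conj:main}
Let $K$ be a centrally-symmetric convex body, and $H$ a Hanner polytope of the same dimension. Then, for $0<r<R$,
\begin{equation*}
\frac{V_K(R)}{V_K(r)}\geq\frac{V_H(R)}{V_H(r)}.
\end{equation*}
\end{conjecture}

The limiting case $r\to0$, $R\to\infty$ bounds the Mahler volume of a polytope by its number of flags. That case was recently settled by Winter~\cite{winter}. Combined with the proof of the symmetric Mahler conjecture announced by OpenAI~\cite{openai}, it yields Kalai's flag conjecture. Neither result compares the volumes at two finite radii, and we shall not use either of them.

By~\eqref{eqn:hanner}, the conjecture asks that $V_K(R)/(\log(2e^R-1))^n$ be non-decreasing. Our first theorem shows that this is true once $2e^R-1$ is replaced by $2e^R$. It applies to all convex bodies.

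\begin{theorem}
\label{thm:monotone}
Let $K\subset\R^n$ be a convex body such that $-K\subset aK$, with $a\geq1$. Then, the function
\begin{equation*}
R\mapsto\frac{V_K(R)}{\big(R+\log(1+a)\big)^n}
\end{equation*}
is non-decreasing on $(0,\infty)$. In particular,
\begin{itemize}
\item $V_K(R)/(R+\log2)^n$ is non-decreasing if $K$ is centrally symmetric;
\item $V_K(R)/(R+\log(n+1))^n$ is non-decreasing if the centroid or the Santal\'o point of $K$ is at the origin.
\end{itemize}
The constant $\log 2$ cannot be lowered for any Hanner polytope, and the constant $\log(n+1)$ cannot be lowered for the centered simplex.
\end{theorem}

So the constants are attained by the two families of bodies that appear in Mahler's conjecture. Letting $R$ tend to infinity, we see that the flag number is approached monotonically from below.

\begin{corollary}
\label{cor:flags}
Let $P\subset\R^n$ be a polytope such that $-P\subset aP$. Then,
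\begin{equation*}
\frac{|\flags(P)|}{(n!)^2}=\sup_{R>0}\frac{\omega_nV_P(R)}{\big(R+\log(1+a)\big)^n}.
\end{equation*}
\end{corollary}

The discrepancy between Theorem~\ref{thm:monotone} and Conjecture~\ref{conj:main} is quantified as follows.

\begin{theorem}
\label{thm:conjecture}
Let $K\subset\R^n$ be a centrally-symmetric convex body, and $H\subset\R^n$ a Hanner polytope. Then, for $0<r<R$,
\begin{equation*}
\frac{V_K(R)}{V_K(r)}\geq\theta(r)^n\,\frac{V_H(R)}{V_H(r)},
\qquad\text{where}\quad
\theta(r):=\max\Big\{\frac34,\,\exp\Big(-\frac{e^{-r}}{r}\Big)\Big\}.
\end{equation*}
\end{theorem}

For example, as soon as $r\geq\log n$, the conjectured inequality holds up to a factor $e^{-1/r}$, whatever the body and the outer radius. We have not been able to remove the factor $\theta(r)^n$ altogether, and so Conjecture~\ref{conj:main} in its exact form remains open.

\medskip

On a Cartan--Hadamard manifold, volume comparison comes from the gradient of half the squared distance to a point. The length of this field is the distance, and its divergence is at least the dimension. The boundary of $K$ has no regularity here, and we make no use of curvature or of the radial geodesics. Instead we construct a different field with nearly the same two properties. Denote by $d_F$ and $F_K$ the Funk distance and norm, and by $\dhil$ and $N_K$ the Hilbert distance and norm.

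\begin{theorem}
\label{thm:field}
Let $K\subset\R^n$ be a convex body such that $-K\subset aK$, with $a\geq1$. There is a bounded Borel vector field $Z$ on $\interior K$ such that
\begin{equation}
\label{eqn:divergence}
-\int\dotprod{\nabla f}{Z}\,\dee\!\vol_K\geq n\int f\,\dee\!\vol_K,
\end{equation}
for every Lipschitz function $f\geq0$ with compact support in $\interior K$, and such that, for all $x\in\interior K$,
\begin{align}
\label{eqn:funk_length}
F_K\big(x,Z(x)\big)&\leq\log\big((1+a)e^{d_F(0,x)}-a\big),\\
\label{eqn:hilbert_length}
N_K\big(x,Z(x)\big)&\leq\dhil(0,x)+\tfrac12.
\end{align}
\end{theorem}

Such a field controls the growth of all sets, and not only of balls. We obtain an inequality of Brunn--Minkowski type.

\begin{theorem}
\label{thm:neighbourhood}
Assume that $-K\subset aK$, with $a\geq1$, and let $A$ be a non-empty compact subset of $B_K(R)$, with $R>0$. Then, for all $t>0$,
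\begin{equation*}
\vol_K\big(e^{-t}A+(1-e^{-t})K\big)^{1/n}
\geq\Big(1+\frac{t}{R+\log(1+a)}\Big)\vol_K(A)^{1/n}.
\end{equation*}
\end{theorem}

We turn next to Hilbert geometry. Vernicos~\cite{vernicos} proved that the volume of a Hilbert ball of radius $R$ is at least a dimensional constant times $R^n$, and that polytopes are the only bodies for which it is $O(R^n)$; see also~\cite{vernicos_walsh}. The bound~\eqref{eqn:hilbert_length} does not involve $a$, and so it gives a relative form of this lower bound, valid about every point. Denote by $D_K(p,R)$ the Hilbert ball of radius $R$ about $p$, and by $N_K^*$ the norm dual to $N_K$. We continue to use the measure $\vol_K$, which is invariant under collineations~\cite{faifman}.

\begin{theorem}
\label{thm:hilbert}
Let $K\subset\R^n$ be a convex body, and let $p\in\interior K$. Then,
\begin{itemize}
\item the function $R\mapsto\vol_K\big(D_K(p,R)\big)/(R+\frac12)^n$ is non-decreasing;
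\item for $1\leq q<n$, and every Lipschitz function $f$ with compact support in $\interior K$,
\begin{equation*}
\int N_K^*(x,\nabla f)^q\,\dee\!\vol_K
\geq\Big(\frac{n-q}{q}\Big)^q\int\frac{|f|^q}{\big(\dhil(p,x)+\frac12\big)^q}\,\dee\!\vol_K.
\end{equation*}
\end{itemize}
The constant $((n-q)/q)^q$ is optimal when $K$ is a simplex.
\end{theorem}

The first statement is false if the term $\frac12$ is dropped, already for the square; see Proposition~\ref{prop:square}.

Let us describe the construction. We work in the cone over $K$, ordered in the usual way, with $e$ the point lying over the origin. When $K$ is a simplex, this order is a lattice, and the radial field $X\log X$ is, up to sign and a multiple of $X$, a superposition of the truncations $\min(X,se)$. For any other body the minimum need not exist. We therefore let a covector $Y$ select a best common lower bound of $X$ and $se$, and use the optimal value as a Hamiltonian. Its flow preserves the dual cone, and multiplies the pairing $\dotprod XY$ by an exact factor. Averaging over $Y$ then gives the field $Z$.

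Letting a covector govern a decomposition of the body is an idea that also appears in Winter's pulling triangulations~\cite{winter}, and in~\cite{openai}. The projective point of view on the Funk volume is due to Faifman~\cite{faifman}.

\subsection{Plan of the paper}
Section~\ref{sec:preliminaries} sets up the notation. In section~\ref{sec:truncation}, we introduce the truncations and the Hamiltonian. We define the vector field and bound its divergence in section~\ref{sec:divergence}, and we bound its length in section~\ref{sec:length}, which completes the proof of Theorem~\ref{thm:field}. The results on Funk geometry are deduced in section~\ref{sec:funk}, and those on Hilbert geometry in section~\ref{sec:hilbert}. Section~\ref{sec:questions} discusses what remains to be done.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Funk and Hilbert geometry}

Convex bodies are compact, and we identify Euclidean space with its dual. In terms of the polar body $K^\circ$, the Funk distance and norm on $\interior K$ are
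\begin{equation*}
d_F(p,x)=\log\max_{y\in K^\circ}\frac{1-\dotprod yp}{1-\dotprod yx}
\qquad\text{and}\qquad
F_K(x,v)=\max_{y\in K^\circ}\frac{\dotprod yv}{1-\dotprod yx}.
\end{equation*}
The Hilbert distance and norm are their symmetrizations,
\begin{equation*}
\dhil(p,x)=\frac{d_F(p,x)+d_F(x,p)}2
\quad\text{and}\quad
N_K(x,v)=\frac{F_K(x,v)+F_K(x,-v)}2.
\end{equation*}
Both distances are locally Lipschitz and satisfy the triangle inequality. In each case, the distance from $x$ to $x+\epsilon v$ is $\epsilon$ times the norm of $v$ at $x$, up to $o(\epsilon)$, as $\epsilon$ decreases to zero. The forward Funk ball of radius $t$ about $p$ is $e^{-t}p+(1-e^{-t})K$.

For $x\in\interior K$, we set
\begin{equation*}
m(x):=\min_{y\in K^\circ}\big(1-\dotprod yx\big)
\qquad\text{and}\qquad
M(x):=\max_{y\in K^\circ}\big(1-\dotprod yx\big),
\end{equation*}
so that
\begin{equation}
\label{eqn:distances}
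d_F(0,x)=-\log m(x)
\qquad\text{and}\qquad
\dhil(0,x)=\frac12\log\frac{M(x)}{m(x)}.
\end{equation}
The numbers $1-m(x)$ and $M(x)-1$ are the gauges of $x$ and $-x$ with respect to $K$. Hence, if $-K\subset aK$, then
\begin{equation}
\label{eqn:asymmetry}
M(x)\leq1+a-a\,m(x).
\end{equation}

The Holmes--Thompson volume $\vol_K$ of the Funk geometry has density $|K^x|/\omega_n$, where $K^x:=(K-x)^\circ$. The body $K^x$ is the image of $K^\circ$ under $y\mapsto y/(1-\dotprod yx)$, and computing the Jacobian gives
\begin{equation}
\label{eqn:density}
|K^x|=\int_{K^\circ}\frac{\dee y}{(1-\dotprod yx)^{n+1}}.
\end{equation}

\subsection{The cone over a convex body}

Consider the cone over $K$ and its dual cone,
\begin{align*}
C&:=\big\{(t,z)\in\R\times\R^n\mid t\geq0,\ z\in tK\big\},\\
C^*&=\big\{(\tau,-y)\in\R\times\R^n\mid\tau\geq0,\ y\in\tau K^\circ\big\}.
\end{align*}
We write $\hat x:=(1,x)$ for $x\in K$, and $\check y:=(1,-y)$ for $y\in K^\circ$, and we put $e:=(1,0)$. Observe that $\dotprod{\check y}{e}=1$ and $\dotprod{\check y}{\hat x}=1-\dotprod yx$.

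Write $X\preceq X'$ if $X'-X\in C$. Equivalently, $\dotprod{\check y}{X}\leq\dotprod{\check y}{X'}$ for all $y\in K^\circ$. In particular,
\begin{equation}
\label{eqn:sandwich}
m(x)\,e\preceq\hat x\preceq M(x)\,e.
\end{equation}

The \emph{characteristic function} of $C$, in the sense of Koszul and Vinberg~\cite{vinberg}, is
\begin{equation*}
\varphi(X):=\int_{C^*}e^{-\dotprod XY}\,\dee Y,
\qquad\text{for $X\in\interior C$}.
\end{equation*}
It is homogeneous of degree $-(n+1)$, and so Euler's identity gives
\begin{equation}
\label{eqn:euler}
\int_{C^*}\dotprod XY\,e^{-\dotprod XY}\,\dee Y=(n+1)\,\varphi(X).
\end{equation}
Writing $Y=\tau\check y$, integrating over $\tau$, and using~\eqref{eqn:density}, we get $\varphi(\hat x)=n!\,|K^x|$. Thus, $\varphi(\hat x)\,\dee x$ is a constant multiple of $\vol_K$.

\section{Truncation in a convex cone}
\label{sec:truncation}

For $X\in\interior C$ and $s>0$, let
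\begin{equation*}
T(X,s):=\big\{U\in C\mid U\preceq X\text{ and }U\preceq se\big\}.
\end{equation*}
This is a compact convex set containing $0$. We think of a point at which a covector is maximized over $T(X,s)$ as a truncation of $X$ at level $s$. The next lemma says that a truncation cannot be too small. It is the only place in the construction where the shape of $K$ enters.

\begin{lemma}
\label{lem:truncation}
Let $x\in\interior K$, $s>0$, and $Y\in\interior C^*$. Suppose that $U=(t,z)$ maximizes $\dotprod{\cdot}{Y}$ over $T(\hat x,s)$.
\begin{enumerate}
\item[(i)] If $s\leq m(x)$, then $U=se$. If $s\geq M(x)$, then $U=\hat x$.
\item[(ii)] If $-K\subset aK$, then $t\geq\min\{1,s/(1+a)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The covector $Y$ is positive on $C\setminus\{0\}$. By~\eqref{eqn:sandwich}, in each of the two cases in (i) the stated point is the greatest element of $T(\hat x,s)$, and is therefore the only maximizer.

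We now prove (ii). If $U=\hat x$, then $t=1$. Otherwise, $\hat x-U$ is a non-zero element of $C$. For $\epsilon\in(0,1)$, the point $U_\epsilon:=U+\epsilon(\hat x-U)$ satisfies $0\preceq U_\epsilon\preceq\hat x$ and $\dotprod{U_\epsilon}{Y}>\dotprod UY$. So $se-U_\epsilon\notin C$ for every such $\epsilon$, and it follows that $se-U$ lies on the boundary of $C$. Hence, there is some $y\in K^\circ$ such that
\begin{equation*}
s=\dotprod{\check y}{U}=t-\dotprod yz.
\end{equation*}
Since $z\in tK$, we have $-z\in atK$, and so $s\leq(1+a)t$.
\end{proof}

Denote the support function of $T(X,s)$ by
\begin{equation*}
\psi(X,s,Y):=\max_{U\in T(X,s)}\dotprod UY,
\qquad\text{for $Y\in\R^{n+1}$}.
\end{equation*}
We have $T(X,s)\subset s\,\{U\mid0\preceq U\preceq e\}$, and so there is a constant $c$, depending only on $K$, such that
\begin{equation}
\label{eqn:psi_bound}
|U|\leq cs\quad\text{for $U\in T(X,s)$},
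\qquad\text{and}\qquad
0\leq\psi(X,s,Y)\leq cs|Y|.
\end{equation}
We may therefore define, for each $S>0$, the Hamiltonian
\begin{equation*}
\Psi_S(X,Y):=\int_0^S\psi(X,s,Y)\,\frac{\dee s}{s}.
\end{equation*}

\begin{lemma}
\label{lem:hamiltonian}
The function $\Psi_S$ is locally Lipschitz on $\interior C\times\R^{n+1}$. For $X$ in a fixed compact subset of $\interior C$, its gradient is $O(1+|Y|)$. It satisfies
\begin{equation}
\label{eqn:scaling}
\Psi_S(tX,Y)=t\,\Psi_{S/t}(X,Y),\qquad\text{for all $t>0$}.
\end{equation}
At each point where it is differentiable,
\begin{enumerate}
\item[(i)] $\nabla_X\Psi_S\in C^*$;
\item[(ii)] $\dotprod{\nabla_Y\Psi_S}{Y}-\dotprod{\nabla_X\Psi_S}{X}=\dotprod XY$, provided that $Y\in C^*$ and $X\preceq Se$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of triples $(X,s,U)$ with $U\in T(X,s)$ is convex, and is invariant under positive dilations. So, for fixed $Y$, the function $\psi$ is concave and homogeneous of degree one in $(X,s)$. In particular, it is continuous in these variables. The homogeneity and a change of variable give~\eqref{eqn:scaling}.

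By~\eqref{eqn:psi_bound}, the function $\Psi_S(X,\cdot)$ is Lipschitz with constant $cS$. The function $\Psi_S(\cdot,Y)$ is concave, with values in $[0,cS|Y|]$. On any compact subset of $\interior C$, it is therefore Lipschitz with constant $O(|Y|)$. This proves the first two assertions.

If $X\preceq X'$, then $T(X,s)\subset T(X',s)$. So $\Psi_S(\cdot,Y)$ is non-decreasing in every direction of $C$, which is (i).

Since $\Psi_S$ is positively homogeneous of degree one in $Y$, we have
$\dotprod{\nabla_Y\Psi_S}{Y}=\Psi_S$. Differentiating~\eqref{eqn:scaling} at $t=1$ gives
\begin{equation*}
\dotprod{\nabla_X\Psi_S}{X}=\Psi_S(X,Y)-\psi(X,S,Y).
\end{equation*}
If $X\preceq Se$, then $X$ is the greatest element of $T(X,S)$, and so $\psi(X,S,Y)=\dotprod XY$ for $Y\in C^*$. This proves (ii).
\end{proof}

The meaning of this lemma is as follows. Along the volume-preserving flow $\dot X=-\nabla_Y\Psi_S$, $\dot Y=\nabla_X\Psi_S$, the covector $Y$ cannot leave $C^*$, and $\dotprod XY$ decays at rate exactly one. The Hamiltonian is not smooth, and so we shall use this only in a weak form.

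We also need a formula for the velocity. Fix $X$. For each $s$, the support function $\psi(X,s,\cdot)$ is differentiable almost everywhere, and its gradient $U_s(X,Y)$ is then the maximizer of $\dotprod{\cdot}{Y}$ over $T(X,s)$. By Fubini's theorem,~\eqref{eqn:psi_bound}, and dominated convergence,
\begin{equation}
\label{eqn:velocity}
\nabla_Y\Psi_S(X,Y)=\int_0^SU_s(X,Y)\,\frac{\dee s}{s},
\qquad\text{for almost every $Y$}.
\end{equation}

\section{The vector field and its divergence}
\label{sec:divergence}

\subsection{Averaging over the dual cone}

For $X\in\interior C$ and $S>0$, define
\begin{equation*}
W_S(X):=\frac1{\varphi(X)}\int_{C^*}\nabla_Y\Psi_S(X,Y)\,e^{-\dotprod XY}\,\dee Y.
\end{equation*}
This is a Borel vector field on $\interior C$, and $|W_S|\leq cS$.

\begin{lemma}
\label{lem:cone_divergence}
Let $\chi\geq0$ be a Lipschitz function with compact support in $\interior C$, and suppose that $X\preceq Se$ for all $X\in\supp\chi$. Then,
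\begin{equation*}
\int\dotprod{\nabla\chi}{W_S}\,\varphi\,\dee X\geq(n+1)\int\chi\,\varphi\,\dee X.
\end{equation*}
\end{lemma}

\begin{proof}
Write $\Psi:=\Psi_S$. For $j\geq1$, define the cut-off function
\begin{equation*}
\eta_j(Y):=\min\Big\{1,\ j\max\big\{0,\min_{x\in K}\dotprod{\hat x}{Y}\big\}\Big\}.
\end{equation*}
It is Lipschitz, it vanishes outside $\interior C^*$, and it is non-decreasing in every direction of $C^*$. As $j$ tends to infinity, it increases to the indicator function of $\interior C^*$. Let
\begin{equation*}
u(X,Y):=\chi(X)\,\eta_j(Y)\,e^{-\dotprod XY}.
\end{equation*}
This function is supported in $\supp\chi\times C^*$, where $\dotprod XY$ is at least a positive constant times $|Y|$. So $u$ is Lipschitz, and both $u$ and its gradient decay exponentially in $Y$.

We claim that
\begin{equation}
\label{eqn:bracket}
\iint\big(\dotprod{\nabla_Y\Psi}{\nabla_Xu}-\dotprod{\nabla_X\Psi}{\nabla_Yu}\big)\,\dee X\,\dee Y=0.
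\end{equation}
For a mollification of $\Psi$, this follows from integration by parts and the symmetry of second derivatives. By Lemma~\ref{lem:hamiltonian}, the gradients of the mollifications are uniformly $O(1+|Y|)$ on the support of $u$, and they converge almost everywhere to the gradient of $\Psi$. So~\eqref{eqn:bracket} follows by dominated convergence.

Almost everywhere, we have
\begin{equation*}
\nabla_Xu=\eta_j\,e^{-\dotprod XY}(\nabla\chi-\chi Y)
\qquad\text{and}\qquad
\nabla_Yu=\chi\,e^{-\dotprod XY}(\nabla\eta_j-\eta_jX).
\end{equation*}
Substituting into~\eqref{eqn:bracket}, and using Lemma~\ref{lem:hamiltonian}(ii), we get
\begin{align*}
\iint\eta_j\dotprod{\nabla_Y\Psi}{\nabla\chi}\,e^{-\dotprod XY}\,\dee X\,\dee Y
&=\iint\chi\,\eta_j\dotprod XY\,e^{-\dotprod XY}\,\dee X\,\dee Y\\
&\quad+\iint\chi\dotprod{\nabla_X\Psi}{\nabla\eta_j}\,e^{-\dotprod XY}\,\dee X\,\dee Y.
\end{align*}
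The last integral is non-negative, because $\nabla_X\Psi\in C^*$ by Lemma~\ref{lem:hamiltonian}(i), and $\eta_j$ is non-decreasing in such directions. We discard it, let $j$ tend to infinity, and apply~\eqref{eqn:euler}.
\end{proof}

\subsection{Descending to the body}

The gradient $\nabla_Y\Psi_S$ is invariant under positive dilations of $Y$. So~\eqref{eqn:scaling} implies that
\begin{equation}
\label{eqn:w_scaling}
W_S(tX)=t\,W_{S/t}(X),\qquad\text{for all $t>0$}.
\end{equation}
By~\eqref{eqn:velocity} and Lemma~\ref{lem:truncation}(i), we also have
\begin{equation}
\label{eqn:w_level}
W_{S'}(\hat x)=W_S(\hat x)+\log(S'/S)\,\hat x,
\qquad\text{whenever $S,S'\geq M(x)$}.
\end{equation}
Given $x\in\interior K$, choose any $S\geq M(x)$, and write $W_S(\hat x)=(w,\bar w)$ with $w\in\R$ and $\bar w\in\R^n$. We define
\begin{equation}
\label{eqn:field}
Z(x):=wx-\bar w.
\end{equation}
By~\eqref{eqn:w_level}, this does not depend on the choice of $S$. Taking $S=1+a$ for every $x$, as~\eqref{eqn:asymmetry} allows, we see that $Z$ is Borel and bounded.

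\begin{proposition}
\label{prop:divergence}
The vector field $Z$ satisfies~\eqref{eqn:divergence}.
\end{proposition}

\begin{proof}
Take $S=1+a$. Choose a smooth function $g\geq0$, with compact support in $(0,1)$, such that $\int g(t)\,\dee t/t=1$. Define $\chi(t\hat x):=g(t)f(x)$. Then $\chi$ satisfies the assumptions of Lemma~\ref{lem:cone_divergence}. In the coordinates $X=t\hat x$, we have
\begin{equation*}
\varphi(X)\,\dee X=\varphi(\hat x)\,\dee x\,\frac{\dee t}{t}.
\end{equation*}
For $t<1$, equations~\eqref{eqn:w_scaling} and~\eqref{eqn:w_level} give
$W_S(t\hat x)=t\big(W_S(\hat x)-(\log t)\,\hat x\big)$. Therefore, almost everywhere,
\begin{equation*}
\dotprod{\nabla\chi}{W_S}(t\hat x)
=-g(t)\dotprod{\nabla f(x)}{Z(x)}+t\,g'(t)\,(w-\log t)\,f(x).
\end{equation*}
Now, $\int g'(t)(w-\log t)\,\dee t=\int g(t)\,\dee t/t=1$. So Lemma~\ref{lem:cone_divergence} reads
\begin{equation*}
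\int\big(f-\dotprod{\nabla f}{Z}\big)\,\varphi(\hat x)\,\dee x
\geq(n+1)\int f\,\varphi(\hat x)\,\dee x,
\end{equation*}
which is~\eqref{eqn:divergence}.
\end{proof}

\section{The length of the vector field}
\label{sec:length}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
In view of Proposition~\ref{prop:divergence}, it remains to prove~\eqref{eqn:funk_length} and~\eqref{eqn:hilbert_length}. Fix $x\in\interior K$, and write $m:=m(x)$ and $M:=M(x)$. We use the level $S=M$ in~\eqref{eqn:field}, and put $W:=W_M(\hat x)=(w,\bar w)$. For each $y\in K^\circ$,
\begin{equation}
\label{eqn:ratio}
\frac{\dotprod{y}{Z(x)}}{1-\dotprod yx}=\frac{\dotprod{\check y}{W}}{\dotprod{\check y}{\hat x}}-w.
\end{equation}

By~\eqref{eqn:velocity} and Lemma~\ref{lem:truncation}(i), the vector $W$ is an average, over $Y\in\interior C^*$, of the vectors
\begin{equation}
\label{eqn:splitting}
me+\int_m^MU_s(\hat x,Y)\,\frac{\dee s}{s}.
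\end{equation}
Since $0\preceq U_s\preceq\hat x$, it follows that $me\preceq W\preceq me+\log(M/m)\,\hat x$. Using that $m\leq\dotprod{\check y}{\hat x}\leq M$, we deduce that
\begin{equation}
\label{eqn:two_sided}
\frac mM\leq\frac{\dotprod{\check y}{W}}{\dotprod{\check y}{\hat x}}\leq1+\log\frac Mm,
\qquad\text{for all $y\in K^\circ$}.
\end{equation}
Twice the Hilbert norm of $Z(x)$ is the difference between the maximum and the minimum of~\eqref{eqn:ratio} over $K^\circ$. So~\eqref{eqn:hilbert_length} follows from~\eqref{eqn:two_sided} and~\eqref{eqn:distances}.

For the Funk norm, we need a lower bound on $w$. Since $M\leq1+a$, Lemma~\ref{lem:truncation}(ii) shows that the first coordinate of $U_s$ is at least $s/(1+a)$, for all $s\leq M$. So, by~\eqref{eqn:splitting},
\begin{equation*}
w\geq m+\frac{M-m}{1+a}.
\end{equation*}
Together with~\eqref{eqn:ratio} and~\eqref{eqn:two_sided}, this gives
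\begin{equation*}
F_K\big(x,Z(x)\big)\leq\log\frac Mm+1-m-\frac{M-m}{1+a}.
\end{equation*}
The right-hand side is increasing in $M$ on $(0,1+a]$. By~\eqref{eqn:asymmetry}, we may therefore replace $M$ by $1+a-am$. The terms outside the logarithm then cancel, and we are left with
\begin{equation*}
F_K\big(x,Z(x)\big)\leq\log\Big(\frac{1+a}{m}-a\Big).
\end{equation*}
By~\eqref{eqn:distances}, this is~\eqref{eqn:funk_length}.
\end{proof}

\section{Volume growth in Funk geometry}
\label{sec:funk}

The following lemma covers both geometries. Let $d$ be either $d_F$ or $\dhil$, and let $\|\cdot\|_x$ be the corresponding norm. By Theorem~\ref{thm:field}, we have $\|Z(x)\|_x\leq L(d(0,x))$, where $L$ is the increasing function
\begin{equation*}
L(u):=
\begin{cases}
\log\big((1+a)e^u-a\big),&\text{if $d=d_F$},\\
u+\frac12,&\text{if $d=\dhil$}.
\end{cases}
\end{equation*}

\begin{lemma}
\label{lem:growth}
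Let $R>0$, and let $A$ be a non-empty compact subset of $\{x\mid d(0,x)\leq R\}$. Write $\rho(x):=\min_{p\in A}d(p,x)$ and $A_t:=\{\rho\leq t\}$. Then, for all $t>0$,
\begin{equation*}
\vol_K(A_t)\geq\vol_K(A)\,\exp\Big(n\int_R^{R+t}\frac{\dee u}{L(u)}\Big).
\end{equation*}
\end{lemma}

\begin{proof}
The function $\rho$ is locally Lipschitz. The triangle inequality gives
\begin{equation*}
d(0,x)\leq R+\rho(x)
\qquad\text{and}\qquad
\rho(x+\epsilon v)\leq\rho(x)+d(x,x+\epsilon v).
\end{equation*}
So each $A_u$ is a compact subset of $\interior K$, and, wherever $\rho$ is differentiable,
\begin{equation*}
\dotprod{\nabla\rho(x)}{Z(x)}\leq\|Z(x)\|_x\leq L\big(R+\rho(x)\big).
\end{equation*}

Let $u\geq0$ and $h>0$. We apply~\eqref{eqn:divergence} to the function $f$ that equals $1$ on $A_u$, equals $(u+h-\rho)/h$ on $A_{u+h}\setminus A_u$, and vanishes elsewhere. This gives
\begin{equation*}
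n\vol_K(A_u)\leq\frac{L(R+u+h)}{h}\big(\vol_K(A_{u+h})-\vol_K(A_u)\big),
\end{equation*}
that is,
\begin{equation*}
\vol_K(A_{u+h})\geq\Big(1+\frac{nh}{L(R+u+h)}\Big)\vol_K(A_u).
\end{equation*}
Take $h=t/k$, multiply these inequalities for $u=0,h,\dots,(k-1)h$, and let $k$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neighbourhood}]
For the Funk distance, $A_t=e^{-t}A+(1-e^{-t})K$. The result follows from Lemma~\ref{lem:growth}, since $L(u)\leq u+\log(1+a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone} and Corollary~\ref{cor:flags}]
If $A=B_K(R)$, then $A_t=B_K(R+t)$. So the monotonicity is a special case of Theorem~\ref{thm:neighbourhood}.

For a symmetric body we may take $a=1$. If the centroid of $K$ is at the origin, then $-K\subset nK$, by a classical result of Minkowski; see~\cite{schneider}. If the Santal\'o point is at the origin, then so is the centroid of $K^\circ$. In this case $-K^\circ\subset nK^\circ$, which again means that $-K\subset nK$.

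To see that the constants are optimal, suppose that
\begin{equation*}
V_K(R)=bR^n\big(1+n\gamma R^{-1}+o(R^{-1})\big),
\qquad\text{as $R\to\infty$},
\end{equation*}
for some $b>0$. If $\gamma'<\gamma$, then $V_K(R)/(R+\gamma')^n$ tends to $b$ and is eventually larger than $b$, and so it is not non-decreasing. Such an expansion holds with $\gamma=\log2$ for Hanner polytopes, by~\eqref{eqn:hanner}. It holds with $\gamma=\log(n+1)$ for the centered simplex, by~\cite[Section 9]{fvw}.

The corollary follows from the monotonicity and from~\cite[Theorem 1.2]{fvw}, which states that $\omega_nV_P(R)/R^n$ tends to $|\flags(P)|/(n!)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conjecture}]
We use as parameter $\ell:=\log(2e^R-1)$, so that
\begin{equation*}
\ell\geq R,\qquad
\frac{\dee\ell}{\dee R}=1+e^{-\ell},
\qquad\text{and}\qquad
\lambda:=1-e^{-R}=\tanh\frac\ell2.
\end{equation*}
Let $G(\ell):=\frac1n\log V_K(R)-\log\ell$. By~\eqref{eqn:hanner}, we must bound $G(\ell_2)-G(\ell_1)$ from below, where $\ell_1<\ell_2$ are the parameters of the inner and outer radii.

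When $a=1$, the function $L$ is exactly $\ell$. So Lemma~\ref{lem:growth} gives
\begin{equation}
\label{eqn:large}
G(\ell_2)-G(\ell_1)
\geq\int_{\ell_1}^{\ell_2}\Big(\frac1{\ell(1+e^{-\ell})}-\frac1\ell\Big)\,\dee\ell
\geq-\int_{\ell_1}^\infty\frac{e^{-\ell}}{\ell}\,\dee\ell.
\end{equation}
The last integral is at most $e^{-\ell_1}/\ell_1\leq e^{-r}/r$. This proves the inequality with the second of the two terms in $\theta(r)$.

For small radii we use a more elementary estimate. By~\eqref{eqn:density},
\begin{equation*}
\frac{\omega_nV_K(R)}{\lambda^n}=\int_K\int_{K^\circ}\frac{\dee y\,\dee x}{(1-\lambda\dotprod yx)^{n+1}}.
\end{equation*}
The right-hand side is a convex function of $\lambda\in(-1,1)$, and it is even since $K=-K$. It is therefore non-decreasing on $[0,1)$. Using that $1\leq v\coth v\leq1+v^2/3$ for $v>0$, we get
\begin{equation}
\label{eqn:small}
G(\ell_2)-G(\ell_1)
\geq\log\frac{\ell_1\coth(\ell_1/2)}{\ell_2\coth(\ell_2/2)}
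\geq-\log\Big(1+\frac{\ell_2^2}{12}\Big).
\end{equation}

We apply~\eqref{eqn:small} to the part of the interval $[\ell_1,\ell_2]$ below $4/3$, and~\eqref{eqn:large} to the part above. Observe that
\begin{equation*}
\int_v^\infty\frac{e^{-\ell}}{\ell}\,\dee\ell\leq e^{-v}\log\Big(1+\frac1v\Big),
\qquad\text{for all $v>0$},
\end{equation*}
as one sees by differentiating and using that $\log(1+1/v)\geq1/(1+v)$. So, in all cases,
\begin{equation*}
G(\ell_1)-G(\ell_2)\leq\log\frac{31}{27}+e^{-4/3}\log\frac74<0.1382+0.1476<\log\frac43.
\qedhere
\end{equation*}
\end{proof}

\section{Hilbert geometry}
\label{sec:hilbert}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
After a translation, we may assume that $p=0$. We apply Lemma~\ref{lem:growth} to the Hilbert distance, with $A=D_K(0,R)$. Since $A_t\subset D_K(0,R+t)$, this gives the first statement.

For the second, let $\varrho(x):=\dhil(0,x)+\frac12$. By~\eqref{eqn:hilbert_length}, we have almost everywhere
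\begin{equation*}
\dotprod{\nabla\varrho}{Z}\leq\varrho
\qquad\text{and}\qquad
\big|\dotprod{\nabla f}{Z}\big|\leq\varrho\,N_K^*(x,\nabla f).
\end{equation*}
So, applying~\eqref{eqn:divergence} to the function $|f|^q/\varrho^q$, we get
\begin{equation*}
(n-q)\int\frac{|f|^q}{\varrho^q}\,\dee\!\vol_K
\leq q\int\frac{|f|^{q-1}}{\varrho^{q-1}}\,N_K^*(x,\nabla f)\,\dee\!\vol_K.
\end{equation*}
The stated inequality now follows from H\"older's inequality.

The Hilbert geometry of a simplex is isometric to a normed space, on which the diagonal collineations act as the translations~\cite{de_la_harpe}. Since $\vol_K$ is invariant under them, it corresponds to a Lebesgue measure. For test functions of the form $k(\epsilon\,\dhil(0,\cdot))$, our inequality becomes, as $\epsilon$ tends to zero,
\begin{equation*}
\int_0^\infty|k'(u)|^q\,u^{n-1}\,\dee u
\geq\Big(\frac{n-q}{q}\Big)^q\int_0^\infty|k(u)|^q\,u^{n-1-q}\,\dee u.
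\end{equation*}
This is the classical Hardy inequality, whose constant is optimal~\cite[Theorem 330]{hardy}.
\end{proof}

One may prefer to use the Holmes--Thompson volume $\volhil_K$ of the Hilbert metric itself. Its density is $|\frac12(K^x-K^x)|/\omega_n$. By the Brunn--Minkowski and Rogers--Shephard inequalities~\cite{schneider}, we have $\vol_K\leq\volhil_K\leq2^n\vol_K$, and so we obtain the following.

\begin{corollary}
For every convex body $K\subset\R^n$, point $p\in\interior K$, and $0<r<R$,
\begin{equation*}
\frac{\volhil_K\big(D_K(p,R)\big)}{\volhil_K\big(D_K(p,r)\big)}
\geq2^{-n}\Big(\frac{2R+1}{2r+1}\Big)^n.
\end{equation*}
\end{corollary}

For a symmetric body, the Hilbert balls about the origin are also Funk balls, and Conjecture~\ref{conj:main} says precisely that $\vol_K(D_K(0,R))/R^n$ is non-decreasing. We now show that this fails if the center is moved slightly. So some shift of the radius is unavoidable in Theorem~\ref{thm:hilbert}.

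\begin{proposition}
\label{prop:square}
Let $K=[0,1]^2$ and $p=\big(\frac{1+\epsilon}2,\frac12\big)$. If $\epsilon>0$ is small enough, then the function $R\mapsto\vol_K(D_K(p,R))/R^2$ is not non-decreasing.
\end{proposition}

\begin{proof}
Use the coordinates $u_i:=\log(x_i/(1-x_i))$, for $i\in\{1,2\}$. In these coordinates, $\vol_K$ is a constant multiple of the Lebesgue measure. The ball of radius $\ell/2$ about $p$ is the set where no two of the numbers
\begin{equation*}
\frac{x_1}{1+\epsilon},\qquad\frac{1-x_1}{1-\epsilon},\qquad x_2,\qquad1-x_2
\end{equation*}
have ratio greater than $e^\ell$. Denote by $\alpha(\ell)$ its area in the $u$-plane.

Linearizing at $p$, we see that, as $\ell$ tends to zero, $\alpha(\ell)/\ell^2$ tends to the area of the octagon
\begin{equation*}
\big\{v\in[-1,1]^2\mid(1+\epsilon)|v_1|+|v_2|\leq2\big\},
\end{equation*}
which is $4-2\epsilon^2/(1+\epsilon)$.

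For any $\ell$, the ball lies in the square $\{|u_1-\kappa|\leq\ell,\ |u_2|\leq\ell\}$, where $\kappa:=\log\frac{1+\epsilon}{1-\epsilon}$. At a point of the ball with $u_1\leq-\log(4/\epsilon)$, we have $x_1\leq\epsilon/4$, and so
\begin{equation*}
e^{|u_2|}\leq\frac1{\min\{x_2,1-x_2\}}\leq e^\ell\,\frac{1-\epsilon}{1-\epsilon/4}\leq e^{\ell-\epsilon/2}.
\end{equation*}
Hence, $\alpha(\ell)\leq4\ell^2-\epsilon\big(\ell-\kappa-\log(4/\epsilon)\big)$. Take $\ell=\epsilon^{-1/2}$. For small $\epsilon$, we get
\begin{equation*}
\frac{\alpha(\ell)}{\ell^2}\leq4-\frac{\epsilon^{3/2}}2<4-\frac{2\epsilon^2}{1+\epsilon}.
\qedhere
\end{equation*}
\end{proof}

\section{Further remarks and questions}
\label{sec:questions}

It is easy to locate the step that separates our argument from Conjecture~\ref{conj:main}. When $K=[-1,1]$ and $m\leq s\leq M$, the first coordinate of the truncation $U_s$ is $(s+m)/2$. For a general symmetric body, Lemma~\ref{lem:truncation} gives only $s/2$. The missing term is of size $m=e^{-R}$. It is the source of the factor $1+e^{-\ell}$ in~\eqref{eqn:large}, and restoring it would give the conjecture.

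Our estimates on the truncations hold for each point $x$ and each covector $Y$ separately, whereas only their averages over a sphere are needed. Can this extra averaging be used to prove the conjecture exactly, at least for large radii?

At the other extreme, expanding the conjecture to second order at $R=0$ gives the inequality
\begin{equation*}
\int_{K\times K^\circ}\dotprod xy^2\,\dee x\,\dee y\geq\frac{2n}{3(n+1)(n+2)}\,|K||K^\circ|.
\end{equation*}
The present method does not reach this. We recall that the corresponding upper bound, with ellipsoids as extremizers, was disproved by Klartag~\cite{klartag}.

Finally, we do not know the smallest constant that can replace $\frac12$ in the first part of Theorem~\ref{thm:hilbert}. Proposition~\ref{prop:square} shows that zero is not admissible. One could also ask whether the factor $2^{-n}$ can be removed for the Holmes--Thompson volume of the Hilbert metric, at the cost of a larger shift that is still independent of the dimension.

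\end{document}
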